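\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1} :\ }
\newcommand{\pf}{\noindent\underline{Proof} :\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Classification of the potentials solvable in closed form\\
up to Darboux-Crum transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all potentials obeying an algebraic relation $P(U,U')=0$ whose
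Schr\"odinger equation is solvable in closed form at every energy.
A closed form is any finite composition of algebraic functions, integrals,
exponentials and Gauss or Kummer functions, with arbitrary dependence on the
energy. Such a potential is either finite-gap or a Darboux-Crum transform of a
member of {\em three explicit families}. The first is Natanzon's family, which
contains the classical shape-invariant potentials. The other two cannot in
general be reached from it by Darboux-Crum transformations.
The main step, control of the energy dependence of the hypergeometric argument,
uses reduction modulo primes.
\end{abstract}

\section{Introduction}

Most exactly solvable one-dimensional Hamiltonians are produced in two stages.
One starts from a potential solved by hypergeometric functions, such as those
of Infeld and Hull \cite{infhul}, and applies Darboux-Crum transformations
\cite{crum}. Odake and Sasaki \cite{os} carried this out for eleven
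shape-invariant potentials, with eigenstates and pseudo virtual states as seeds,
and showed that different seeds can give the same system.
The question behind such constructions is whether they give {\em every}
solvable potential.

The known answers restrict the form of the solution or of the potential.
Natanzon \cite{nat} found the potentials whose solutions are a single
hypergeometric function of an energy independent argument, times a prefactor;
see also Milson \cite{mil}.
Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{ggm} proved that operators
with polynomial eigenfunctions of almost all degrees are Darboux transforms of
classical ones. Differential Galois theory was applied to the problem in
\cite{amw,brez}. The closest earlier result is due to Combot \cite{combot}, who
allowed energy dependent arguments and classified the solvable potentials that
are {\em rational in $x$}. That class excludes the trigonometric and hyperbolic
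potentials and almost all of Natanzon's. It also excludes the solvable potentials
found by Ishkhanyan \cite{ish}, such as $x^{-1/2}$, which lie outside
Natanzon's family. Related operators, with no monodromy at any energy,
are studied by Grigorev and Mukhin \cite{gm}.

In this paper we answer the question for all potentials satisfying an algebraic
relation $P(U,U')=0$. These include all algebraic functions of $x$, of
$e^{\alpha x}$ or of $\wp(x)$, and all the examples just mentioned.
No ansatz is made for the solutions. Theorem \ref{main} states that, apart from
the finite-gap potentials, there are exactly three families up to Darboux-Crum
transformations: the Natanzon potentials (N), the odd potentials (O) and the
Dirac potentials (D). They correspond to three ways of shifting the exponents of
a hypergeometric equation by integers and half integers.

The difficulty is that the argument of the hypergeometric function may be any
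function of $x$ and the energy. For the Gauss equation a monodromy argument
removes the energy from the argument. For the confluent equation we use the
$p$-curvature \cite{katz}. Its determinant is a polynomial of degree $p$ in the
energy, and this gives a first order differential equation for the argument.

The plan of the paper is as follows. Section \ref{sec:gen} defines closed form
solutions and prepares the algebraic tools. The three families are listed in
section \ref{sec:exa}. Section \ref{sec:main} states and proves the
classification. The last section contains a summary and the limits of the result.

\section{Darboux-Crum Transformations \& Closed Forms}
\label{sec:gen}

We use standard differential Galois theory \cite{vdps}. All statements are
algebraic, so potentials may be complex and no boundary conditions are imposed.

\subsection{General structure}

Let $U(x)$ be a non-constant analytic function with $P(U,U')=0$ for a non-zero
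polynomial $P$, and put
\begin{equation}
 \cH=-\frac{d^2}{dx^2}+U(x),\qquad
 \F=\overline{\C(U)},\quad \LL=\overline{\C(E)},\quad \K=\overline{\F(E)}.
\end{equation}
Here $E$ is an indeterminate and the bar denotes algebraic closure.
The derivations ${}'=d/dx$ and $\partial_E$ commute on $\K$. Their fields of
constants are $\LL$ and $\F$, respectively.

We write $\cC$ for a compact Riemann surface whose function field
$\C(\cC)\subset\F$ contains $U$, $U'$ and the finitely many other elements of
$\F$ under discussion. A point of $\cC$ over $\LL$ is {\em fixed\/} if it is
defined over $\C$, and {\em moving\/} otherwise. The equation $\cH-E$ is regular
at moving points, and non-constant functions in $\C(\cC)$ are unramified there.

A {\em Darboux step} is the replacement
\begin{equation}
 U\to U-2u',\qquad u'+u^2=U-e\quad(u\in\F,\ e\in\C).
\end{equation}
Two Hamiltonians are {\em Darboux equivalent\/} if they are joined by finitely
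many steps. For distinct $e$'s the result is Crum's formula
$U-2(\log\mathrm{W}[\varphi_1,\ldots,\varphi_M])''$. The seeds used in \cite{os}
all have $\varphi'/\varphi\in\F$. We call $\cH$ {\em finite-gap} if it commutes
with an operator of odd order with coefficients in $\F$.

Second order equations are regarded as traceless systems $\Psi'=A\Psi$.
We write $A\simeq\tilde A$ if $G'=\tilde AG-GA$ for some $G\in SL_2(\K)$.
Over an algebraically closed field the differential Galois group is connected.
So a system is either reducible or has the group $SL_2$. In the second case $G$
is unique up to sign, and its class in $PGL_2$ is Galois invariant. This gives:
\begin{quote}
{\bf Descent.} Let two systems be defined over the function field of a curve
over $\LL$, and let them be irreducible and isomorphic over $\K$.
Then $G$ is a scalar multiple of a matrix over that function field.
\end{quote}
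We then call the systems {\em equivalent\/} over that field. They have the same
non-apparent singular points. Here {\em apparent\/} means regular singular with
monodromy $\pm1$.

\begin{lemm}\label{split}
{\rm(i)} Let $0\neq g\in\K$. If $g'/g\in\F[E]$, then $g=cw$ with $c\in\LL$,
$w\in\F$. If $g'\in\F$, then $g\in\F+\LL$.\\
{\rm(ii)} Let $0\ne v\in\K^n$ solve $v'=Mv$, where $M$ has entries in $\F[E]$.
If the line $\K v$ is stable under $\mathrm{Gal}(\K/\F(E))$, then a non-zero
$\LL$-multiple of $v$ lies in $\F[E]^n$.
\end{lemm}
\pf (i) Let $a\prod_i(E-e_i)^{m_i}$, with $a,e_i\in\F$, be the norm of $g$ from an
extension of $\F(E)$ of degree $n$. Then $ng'/g=a'/a-\sum_i m_ie_i'/(E-e_i)$.
The sum must vanish, so $g/a^{1/n}$ is a constant. For the second claim, take the
trace of $g$ and its constant term at $E=\infty$. This yields $w\in\F$ with $w'=g'$.

(ii) Write $v=gv_0$, where the entries of $v_0$ are coprime in $\F[E]$.
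From $(g'/g)v_0=Mv_0-v_0'$ we get $g'/g\in\F[E]$, and (i) applies. \qed

The next lemma is known in substance; compare \cite{brez} for (i) and \cite{ggm}
for the factorisation in (ii).

\begin{lemm}\label{darb}
{\rm(i)} If $\cH-E$ is reducible over $\K$, then $\cH$ is finite-gap.
If $\cH$ is finite-gap, then $\cH-E$ is reducible over $\K$, and over $\F$ for each
value $E\in\C$.\\
{\rm(ii)} If $\cH-E$ is irreducible and $\cH-E\simeq\tilde\cH-E$, where
$\tilde\cH=-d^2/dx^2+\tilde U$ and $\tilde U\in\F$, then $\cH$ and $\tilde\cH$ are
Darboux equivalent.
\end{lemm}
\pf (i) Embed $\K$ in the Puiseux series in $E^{-1}$ over $\F$. There the equation
$u'+u^2=U-E$ has exactly two solutions $u_\pm=\pm\sqrt{-E}+\cdots$, and they are
conjugate. If one lies in $\K$, both do. Then $Q=1/(u_+-u_-)$ is Galois invariant
up to sign and solves
\begin{equation}
 Q'''=4(U-E)Q'+2U'Q.\label{third}
\end{equation}
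By Lemma \ref{split} there is a non-zero solution $Q=\sum_jQ_jE^j\in\F[E]$.
The operator $\sum_j(Q_j\partial_x-\frac12Q_j')\cH^j$ has odd order and preserves every
eigenspace of $\cH$, so it commutes with $\cH$.

Conversely, write a commuting operator of odd order as
$\sum_j(Q_j\partial_x+S_j)\cH^j$. Then $Q=\sum_j Q_jE^j\neq0$ solves \eqref{third}.
After removing factors $E-e$ with $e\in\C$, it is non-zero at every $E\in\C$.
The quantity $c^2=Q'^2-2QQ''+4(U-E)Q^2$ is constant in $x$, and $u=(Q'+c)/2Q$ solves
the Riccati equation.

(ii) By Lemma \ref{split} a multiple of $G$ is polynomial in $E$. Replacing $E$ by
$\cH$ in its first row gives $0\ne L\in\F[\partial_x]$ with $\tilde\cH L=L\cH$.
Take such an $L$ of least order. If the order is zero, then $\tilde\cH=\cH$.
Otherwise $\cH$ has an eigenfunction $\varphi\in\ker L$, with eigenvalue $e$.
The remainder of $L$ on right division by $\cH-e$ is non-zero by minimality, and it
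annihilates $\varphi$. Hence $u=\varphi'/\varphi\in\F$ and $L=L_1(\partial_x-u)$, with
$\tilde\cH L_1=L_1(\cH-2u')$. Induction on the order finishes the proof. \qed

\subsection{Closed form solutions}

A {\em tower} is a chain $\F=\G_0\subset\G_1\subset\cdots\subset\G_n$ of differential
fields with constants $\C$. Each $\G_{i+1}$ is the algebraic closure of the
differential field generated over $\G_i$ by one of the following:
\begin{enumerate}
\item an integral $\int a\,dx$ or an exponential $\exp\int a\,dx$, with $a\in\G_i$;
\item the functions $y(f)$, where $f\in\G_i$ and $y$ runs over the solutions of a
Gauss or Kummer equation with any constant parameters.
\end{enumerate}
We say that $\cH$ is {\em solvable in closed form at the energy} $E\in\C$ if
$\cH\psi=E\psi$ has a non-zero solution in some tower. The tower may change with $E$
in any way. Bessel, Airy, Hermite and Legendre functions are all covered.

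Let $\cS$ denote a Gauss or Kummer equation in the normal form $y_{ww}=q(w)y$.
For Kummer's equation this is the Whittaker form
\begin{equation}
 q(w)=\frac14-\frac{\kappa}{w}+\frac{\theta^2-1}{4w^2}.\label{whit}
\end{equation}
Its pull-back $f^*\cS$ is the system $Y'=f'B(f)Y$, where
$B(w)=\bigl(\begin{smallmatrix}0&1\\q(w)&0\end{smallmatrix}\bigr)$.

We shall pass from one energy to the indeterminate $E$ as follows.
Let $\C_0\subset\C$ be a countable algebraically closed field over which $P$ is
defined, and let $E_1\in\C\backslash\C_0$. There is an isomorphism $\C\to\LL$ over
$\C_0$ with $E_1\mapsto E$. It extends to a differential isomorphism $\F\to\K$ fixing
$\overline{\C_0(U)}$. We call this the {\em transfer}.

\begin{lemm}\label{red}
Let $\cH$ be solvable in closed form at one energy $E_1\notin\C_0$. Then either
$\cH-E$ is reducible over $\K$, or $\cH-E\simeq f^*\cS$ with $f\in\K$ and with the
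parameters of $\cS$ in $\LL$.
\end{lemm}
\pf By transfer it is enough to prove the same for $\cH-E_1$ over $\F$.
Suppose that its system $A$ has the group $SL_2$. Let $\G_i$ be the last field in the
tower over which this remains true. The next step is a Picard-Vessiot extension, and
it reduces the group to a proper normal subgroup. So its own group has the quotient
$PSL_2$, and the step is of the second kind. By Goursat's lemma, and since all
automorphisms of $PSL_2$ are inner,
\begin{equation}
 G'=f'B(f)G-GA\quad\text{for some }f\in\G_i,\ G\in SL_2(\G_i).\label{gauge}
\end{equation}

We show that $f$ and $G$ lie in $\G_{i-1}$ if $i>0$. Let $\delta$ belong to the Lie
algebra of the Galois group of the step from $\G_{i-1}$ to $\G_i$. It acts as a
derivation of $\G_i$ over $\G_{i-1}$ commuting with $d/dx$. Applying it to \eqref{gauge}
shows that $\delta G-(\delta f)B(f)G$ solves the same linear equation as $G$.
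By irreducibility it equals $cG$ for a constant $c$. Multiplying by $G^{-1}$ and taking
the trace gives $c=0$. These $\delta$ span all derivations of $\G_i$ over $\G_{i-1}$, so
\begin{equation*}
 \delta G=(\delta f)B(f)G
\end{equation*}
holds for all such derivations. If $f\notin\G_{i-1}$, then $G$ is algebraic over
$\G_{i-1}(f)$ and $dG/df=B(f)G$. All solutions of $\cS$ are then algebraic, which
contradicts the irreducibility of $f^*\cS$ over $\G_i$. Hence $f\in\G_{i-1}$, so
$\delta G=0$ for all $\delta$, and $G$ has entries in $\G_{i-1}$. Repeating the argument
brings us down to $\F$. \qed

\subsection{Reduction modulo $p$}
\label{sec:modp}

Finitely many elements of $\K$ lie in a finite extension of $\C(U,E)$, which is defined
over a finitely generated ring $\Lambda\subset\C$. We include in $\Lambda$ all the complex
constants under discussion. For infinitely many primes $p$ there is a homomorphism
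$\Lambda\to\Z/p\Z$: map $\Lambda$ to a number field and take primes of degree one.
After inverting a suitable element of $\Lambda$, these homomorphisms reduce our extension
to a separable extension of $(\Z/p\Z)(U,E)$, and any given non-zero element stays
non-zero. So an identity holds in $\K$ if it holds in all these reductions with $p$ large.

In characteristic $p$ put $\nabla=\partial_x-A$ and $\partial_x^p=h\partial_x$.
The $p$-curvature $\nabla^p-h\nabla$ is a matrix, and we put
\begin{equation*}
 \Delta(A)=-\det(\nabla^p-h\nabla).
\end{equation*}
The $p$-curvature is gauge covariant, commutes with $\nabla$, and is $p$-linear in the
derivation \cite[\S5]{katz}. Hence $\Delta$ is gauge invariant, $\Delta'=0$, and
$\Delta(f^*\cS)=f'^{\,2p}\Delta(\cS)(f)$. For a scalar equation $y_w=uy$ the $p$-curvature
is $-(u^p+\partial_w^{p-1}u)$.

\begin{lemm}\label{pcurv}
There are elements $b_j$ of the reduction of $\F$ such that
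\begin{equation}
 \Delta(\cH-E)=-E^p+\sum_{j=0}^{p-1}b_j^{\,p}E^j.\label{pH}
\end{equation}
For the Whittaker equation \eqref{whit} with $\theta\in\Z/p\Z$,
\begin{equation}
 \Delta(\cS)=\frac14+\frac{\kappa-\kappa^p}{w^p}.\label{pW}
\end{equation}
\end{lemm}
\pf Clearly $\Delta(\cH-E)$ is a polynomial in $E$. Put $k^2=-E$. In the basis
$(\psi,\psi'/k)$ the matrix of the system is $kJ+O(k^{-1})$, where
$J=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The $p$-curvature is therefore
$-k^pJ+O(k^{p-1})$, and the leading term of $\Delta$ is $k^{2p}=-E^p$.
The other coefficients have zero derivative, so they are $p$-th powers.

Next, $\Delta(\cS)$ is a rational function of $w^p$, regular for $w\neq0,\infty$.
In the basis $(y,wy_w)$ the derivation $w\partial_w$ acts by a matrix which is regular at
$w=0$ and has the eigenvalues $\frac12(1\pm\theta)\in\Z/p\Z$ there. Its $p$-curvature is
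thus nilpotent at $w=0$, and $\Delta(\cS)=O(w^{-p})$. At infinity the Riccati equation
has two formal solutions $\pm(\frac12-\kappa/w)+O(w^{-2})$, which diagonalise the system.
The scalar formula gives \eqref{pW} up to $O(w^{-2p})$, hence exactly. \qed

Two consequences of \eqref{pH} will be used below.
\begin{enumerate}
\item[(P1)] $\cH-E$ is not isomorphic to a system defined over $\F$.
\item[(P2)] If $\cH-E\simeq-d^2/dX^2+\tilde U-E$ with $dX/dx,\,\tilde U\in\F$, then
$dX=\pm dx$.
\end{enumerate}
Both follow by comparing the coefficients of $E^p$.

\section{Three Families of Solvable Potentials}
\label{sec:exa}

\subsection{Hypergeometric equations and their exponents}

For an equation $y_{tt}=q(t)y$ at $t=0$, define the {\em exponent form} $\chi$ as the
polar part of $(4q+t^{-2})^{1/2}dt$. It is defined up to sign. The ratio of the two
standard formal solutions has the singular factor $\exp\int\chi$, apart from a possible
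logarithm. Hence $\chi$ is compatible with pull-back. An isomorphism over an algebraic
extension changes $\pm\chi$ only by a rational multiple of $dt/t$.

For polynomials $\sigma\ne0$ and $R$ of degrees at most three and two, let
$\cS[\sigma,R]$ be the equation
\begin{equation}
 y_{ww}=\frac{R+h_\sigma}{\sigma^2}\,y,\qquad
 h_\sigma=\tfrac18(3\sigma\sigma_{ww}-2\sigma_w^2).
\end{equation}
Here $\deg h_\sigma\le2$. We regard $\sigma$ and $R$ as binary forms of degrees three and
two. Thus $\infty$ is a zero of $\sigma$ of multiplicity $3-\deg\sigma$, and $R(\infty)$
is the coefficient of $w^2$. A M\"obius map and a scaling bring $\sigma$ to $w(w-1)$,
$w$ or $1$. This gives the Gauss equation, the Whittaker equation, and the Weber or Airy
equation; the degenerate cases are of Bessel type or elementary.

At a zero $a$ of $\sigma$ we use the coordinate $s=w-a$ or $s=1/w$. The exponent form there
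is $\chi_a[R]$, the polar part of $2\sqrt R\,dw/\sigma$. Its residue is denoted by
$\theta_a$. To {\em shift\/} an equation by $(n_a)$ means to add $n_a\,ds/s$ to each
exponent form. The following facts concern the Gauss, Whittaker and Weber equations.

\begin{enumerate}
\item[(H1)] The equation is reducible over $\LL(w)$ if and only if $\sum_a\pm\theta_a$ is
an odd integer for some signs. An irreducible Whittaker equation has a non-apparent
singularity at $0$.
\item[(H2)] A shift of an irreducible equation by integers with even sum gives an
equivalent equation. Conversely, two equivalent equations with the same $\sigma$ differ by
such a shift, for suitable signs of the exponent forms.
\item[(H3)] Let $A(w)$ be a traceless matrix with entries of degree at most one, and let
$R=-\det A$ be non-zero at a multiple zero of $\sigma$, if there is one.
Shift $\cS[\sigma,R]$ by $1$ at one point. If the result is irreducible, it is equivalent to
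the system $\sigma Y_w=AY$.
\end{enumerate}

The criterion (H1) and the first half of (H2), the contiguity relations, are classical
\cite{erd}. For the converse in (H2), write $G=gG_0$ with $G_0$ and $g^2$ rational in $w$.
The function $g$ can branch only at the singular points, and $n_a$ is odd exactly at its
branch points. Their number is even.

For (H3), note that the system has the exponent forms $\chi_a[R]$. Choose a constant basis
in which $A_{12}$ vanishes at one zero $a$ of $\sigma$. If $A_{12}=0$ identically, the
residue theorem for $A_{11}dw/\sigma$ gives $\sum\pm\theta_b=0$, which (H1) excludes.
Otherwise $A_{12}$ has no other zero, and elimination of $Y_2$ gives an equation
$\cS[\sigma,\tilde R]$. At $a$ one of the two local solutions $Y_1$ has an extra factor $s$,
so the exponent form is shifted by $\pm1$. The other exponent forms are unchanged.

In each of the three families below, the coordinate $w(x)$ is defined by
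\begin{equation}
 dx^2=\frac{R_1(w)}{\sigma(w)^2}\,dw^2,\qquad R_1\neq0,\label{coord}
\end{equation}
and all coefficients are complex constants.

\subsection{Natanzon potentials (N)}

Let $\deg\sigma\le3$ and $\deg R_0,\deg R_1\le2$. The potential is
\begin{equation}
 U_{\rm N}=\frac{R_0+h_\sigma}{R_1}+\frac{\bigl((w')^{-1/2}\bigr)''}{(w')^{-1/2}}.
\end{equation}
The substitution $\psi=(w')^{-1/2}y$ turns $\cH-E$ into $\cS[\sigma,R]$ with
$R=R_0-ER_1$. The eleven potentials of \cite{os} arise when both zeros of $R_1$ are zeros
of $\sigma$.

\subsection{Odd potentials (O)}

Let $\deg\sigma=3$ and $\deg R_1\le1$. Let $R_0=\lambda^2w^2+r(w)$ with $\deg r\le1$.
The potential is
\begin{equation}
 U_{\rm O}=\frac{R_0+\lambda\sigma}{R_1}+\frac{\bigl(R_1^{1/4}\bigr)''}{R_1^{1/4}}.
\end{equation}
Its solutions are $\psi=R_1^{1/4}Y_1$, where
\begin{equation}
 \sigma Y_w=\begin{pmatrix}\lambda w&1\\ r-ER_1&-\lambda w\end{pmatrix}Y.\label{sysO}
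\end{equation}
Indeed $(\sigma\partial_w)^2Y_1=(R+\lambda\sigma)Y_1$ with $R=R_0-ER_1$.
The matrix has determinant $-R$. By (H3), this family corresponds to $\cS[\sigma,R]$ shifted
by integers with {\em odd\/} sum.

For $R_1=1$ and $\lambda=0$ the potential is linear in $w$, and $w'$ is a cubic in $w$.
According as the cubic has one, two or three distinct zeros, these cases contain the three
potentials of \cite{ish}.

\subsection{Dirac potentials (D)}

Let $\sigma=w(w-1)$ or $\sigma=w$. Let $\deg\ell\le1$, let $\rho,\gamma,e$ be constants,
and put $R_1=\ell^2-\rho^2\sigma$. The potential is
\begin{equation}
 U_{\rm D}=W^2+W'+e,\qquad
 W=\frac{\gamma\,w'}{\sqrt\sigma}
 -\frac14\Bigl(\log\frac{\ell+\rho\sqrt\sigma}{\ell-\rho\sqrt\sigma}\Bigr)'.
\end{equation}
With $k^2=e-E$, the Schr\"odinger equation follows from the Dirac system
$\psi_1'=W\psi_1+k\psi_2$, $\psi_2'=-W\psi_2+k\psi_1$.
Put $\mu^4=(\ell+\rho\sqrt\sigma)/(\ell-\rho\sqrt\sigma)$ and
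$Z_\pm=\mu\psi_1\pm\mu^{-1}\psi_2$. Then
\begin{equation*}
 \sigma\,\partial_wZ_\pm=\pm k\ell Z_\pm+(\gamma\mp k\rho)\sqrt\sigma\,Z_\mp .
\end{equation*}
Let $Y=(g^{-1}Z_+,\,gZ_-)$, with $g^4=w/(w-1)$ or $g^4=w$ in the two cases.
This gives $\sigma Y_w=AY$ with, respectively,
\begin{equation}
 A=\begin{pmatrix}k\ell+\frac14&(\gamma-k\rho)(w-1)\\(\gamma+k\rho)w&-k\ell-\frac14\end{pmatrix},
 \qquad
 A=\begin{pmatrix}k\ell-\frac14&\gamma-k\rho\\(\gamma+k\rho)w&-k\ell+\frac14\end{pmatrix}.
 \label{sysD}
\end{equation}
Put $R=\gamma^2\sigma+k^2R_1$. Then
$-\det A=R+(k\ell\pm\frac14)^2-k^2\ell^2$. Suppose that $\ell$ is non-zero at the two
points $0,1$ in the first case, and at $0,\infty$ in the second. The exponent forms then
differ from $\chi_a[R]$ by $\pm\frac12ds/s$ at these two points, and agree with it at the
third point of the Gauss case. So this family corresponds to $\cS[\sigma,R]$ shifted by
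{\em half odd integers at two points}.

For $\rho=0$ the system is of the type known from solvable two-level models, such as that
of Demkov and Kunike \cite{dk}. No priority is claimed here for individual members of (O)
or (D).

\section{Main Results}
\label{sec:main}

\begin{theo}\label{main}
Let $U$ be a non-constant potential with $P(U,U')=0$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\cH$ is solvable in closed form at one energy which is transcendental over the
field generated by the coefficients of $P$.
\item[\rm(b)] $\cH$ is solvable in closed form at every energy.
\item[\rm(c)] $\cH$ is finite-gap, or it is Darboux equivalent to a Hamiltonian with potential
$U_{\rm N}$, $U_{\rm O}$ or $U_{\rm D}$, with $w\in\F$.
\end{enumerate}
\end{theo}

In particular, solvability on any interval of energies implies (c).

The implication (b)$\Rightarrow$(a) is trivial. For (c)$\Rightarrow$(b), finite-gap
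operators are covered by Lemma \ref{darb}. At each energy the systems \eqref{sysO} and
\eqref{sysD} are either triangular or reduce to some $\cS[\sigma,\tilde R]$, by the
elimination in the proof of (H3). So the three families are solvable. A Darboux step
preserves solvability at $E\ne e$, and at $E=e$ it has the solution $\exp(-\int u\,dx)$.

It remains to prove (a)$\Rightarrow$(c). By Lemmas \ref{darb} and \ref{red}, we may assume
from now on that $\cH-E$ is irreducible over $\K$ and that $\cH-E\simeq f^*\cS$.
The central point is that the energy can be removed from the argument.

\begin{prop}\label{arg}
There is a non-constant $w\in\F$ such that $\cH-E\simeq w^*\cS[\sigma,\tilde R]$ with
$\tilde R\in\LL[w]$. Here $\sigma$ is $w(w-1)$, $w$ or $1$, and $\cS[\sigma,\tilde R]$ is a
Gauss, Whittaker, Weber or Airy equation.
\end{prop}

We first derive the Theorem from this Proposition. Write $\cS=\cS[\sigma,\tilde R]$ and
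$\chi_a=\chi_a[\tilde R]$.

\step{first step}{\em The exponents are linear in the energy, up to rational shifts.}
Let $a$ be a zero of $\sigma$ of multiplicity $m$. Choose a point of $\cC$ above $a$, with
local coordinate $t=s^{1/n}$. There $\cH-E$ takes the form $y_{tt}=(q_0-Eq_1)y$ with
$q_0,q_1\in\C((t))$. Comparison of the exponent forms gives $\epsilon_a\in\Q$ such that
\begin{equation*}
 (4q_0-4Eq_1+t^{-2})\,dt^2=\Bigl(\chi_a-\epsilon_a\frac{ds}s+o(1)\frac{ds}s\Bigr)^2 .
\end{equation*}
Since $\chi_a=O(s^{-m})ds$, the coefficients of $s^{-2m},\ldots,s^{-m-1}$ in
$(\chi_a-\epsilon_a\,ds/s)^2$ have degree at most one in $E$. Over all zeros of $\sigma$
these are three coefficients. They determine a quadratic $R=R_0-ER_1$, with
$R_0,R_1\in\C[w]$, for which $4R\,dw^2/\sigma^2$ has the same three coefficients.

In the Airy case $\cS=\cS[1,R]$. In the other cases, for suitable branches,
\begin{equation}
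 \chi_a=\chi_a[R]+\epsilon_a\frac{ds}{s}.\label{eps}
\end{equation}
Call $a$ {\em active} if $R_1(a)\ne0$. At an inactive point the leading coefficient of
$\chi_a[R]$ is constant. So $\epsilon_a$ can be absorbed into $R_0$, and we take
$\epsilon_a=0$ there. If $R_1=0$, then $\cS$ does not depend on $E$, contrary to (P1).
Hence $R_1\ne0$. The Airy case is thus of type (N), and we set it aside until the end of the
third step.

\step{second step}{\em The shifts are integers, except possibly at two points.}
For an active point $a$ let $e_a$ be the zero of the linear function $R(a)$ of $E$.
The form $\chi_a[R]$ is $\sqrt{E-e_a}$ times a form rational in $E$.

Fix one of the values $e_a$ and call it $e$. Take an automorphism of $\K$ over $\F(E)$ which
reverses $\sqrt{E-e}$ and fixes the other square roots. It fixes $\cH-E$ and $w$.
By descent, $\cS$ is equivalent to its image. Up to the signs of the exponent forms, the image
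is $\cS$ shifted by $-2\epsilon_a$ at the active points with $e_a=e$.

Now apply (H2). At active points and at irregular points there is no freedom of sign.
At an inactive regular point $b$, a change of sign amounts to the shift $-2\theta_b$.
Hence all $2\epsilon_a$ are integers. Call $a$ {\em half odd\/} if $\epsilon_a\notin\Z$.
We obtain the following rule.
\begin{quote}
For each $e$, the number of half odd points with $e_a=e$ is even, unless there is an inactive
regular point $b$ with $\theta_b\in\Z+\frac12$.
\end{quote}

Suppose that this number is odd for some $e$. There are at most three singular points, and
$b$ is one of them. So exactly one half odd point $a$ has $e_a=e$. By (H2) we may assume
$\theta_b=\frac12$. Replace $w$ by a coordinate on the double cover branched at $a$ and $b$.
The point above $b$ becomes non-singular. A Whittaker equation becomes a Weber equation, and a
Gauss equation becomes a Gauss equation. The shift above $a$ is the integer $2\epsilon_a$.
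In the Gauss case the other two singular points have the same exponent and the same shift.

So we may assume that either all $\epsilon_a$ are integers, or exactly two points are half odd
and they have the same $e_a$.

\step{third step}{\em Identification of the family.}
Suppose first that all $\epsilon_a$ are integers. If their sum is even, $\cS$ is equivalent to
$\cS[\sigma,R]$, which is of type (N). If the sum is odd and some point is inactive, we move
the shift to that point by (H2) and absorb it into $R_0$. This is again type (N).
If the sum is odd and all points are active, a M\"obius map sends a zero of $R_1$ to infinity.
Then $\deg\sigma=3$ and $\deg R_1\le1$, and $\cS$ is equivalent to \eqref{sysO} by (H3).

Suppose next that two points are half odd, with the common value $e$. They are $0,\infty$ in the
Whittaker case, and we place them at $0,1$ in the Gauss case. At $E=e$ the quadratic $R$ vanishes
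at both points. Hence $R=\gamma^2\sigma+(e-E)R_1$ for some $\gamma$. Choose a linear form $\ell$
with $\ell^2=R_1$ at both points. Then $R_1=\ell^2-\rho^2\sigma$ for some $\rho$.
Modulo integers with even sum, there are two classes of shifts that are half odd at exactly these
points. Reversing the sign of $\ell(0)$, while keeping the value of $\ell$ at the other point,
changes the shift of \eqref{sysD} at $0$ by one and leaves the other shifts unchanged.
So both classes occur in \eqref{sysD}, and $\cS$ is equivalent to such a system.

In every case $\cH-E\simeq\tilde\cH-E$, where $\tilde\cH$ belongs to (N), (O) or (D) in a
coordinate $X$ defined by \eqref{coord}. By (P2) we may take $dX=dx$. Lemma \ref{darb}(ii) now
gives (c).

\bigskip
We turn to the proof of Proposition \ref{arg}. Now $\cS$ is the equation of Lemma \ref{red}.

\step{Gauss equation}
Take a smooth surface $\mathcal X$ whose function field contains $U$, $U'$, $E$, $f$, the entries
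of $G$ and the parameters of $\cS$. It maps to a curve $\mathcal B$ on which $E$ and the parameters
are functions. After shrinking, we may assume the following:
\begin{itemize}
\item $\mathcal X\to\mathcal B$ is a locally trivial topological fibration with connected fibres;
\item $G$ is regular on $\mathcal X$, and $f$ omits $0,1,\infty$;
\item each fibre maps dominantly to the part of $\cC$ where $\cH-E$ is regular.
\end{itemize}
Fix $\beta_0\in\mathcal B$ and let $\beta$ be near $\beta_0$. On the fibre $\mathcal X_\beta$ the
pull-backs of $\cH-E(\beta)$ and $\cS(\beta)$ are isomorphic. In particular $\cH-E(\beta)$ has
regular singularities.

Under a trivialisation of the fibration, the two maps from $\mathcal X_\beta$, to $\cC$ and to the
$f$-line, are homotopic to those from $\mathcal X_{\beta_0}$. So the pull-backs of $\cH-E(\beta)$
and $\cS(\beta)$ to the {\em fixed\/} curve $\mathcal X_{\beta_0}$ have conjugate monodromy.
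Regular singular systems with conjugate monodromy are isomorphic \cite{del}.
Put $w=f|_{\mathcal X_{\beta_0}}\in\F$. Then $\cH-E(\beta)$ is isomorphic over $\F$ to
$w^*\cS(\beta)$ for uncountably many energies. Enlarge $\C_0$ so that $w$ is defined over it.
The transfer gives the Proposition.

\step{Whittaker equation, $\theta\notin\C$}
We read the divisor of $f$ from the exponent forms of $\cH-E$. The function $f$ has a pole exactly
above the irregular points, and the leading term of $\chi$ fixes its order. It has a zero exactly
above the regular singular points with irrational exponent. That exponent is
$\pm\theta\,\mathrm{ord}f$ modulo $\Q$, which fixes the order.

Hence all conjugates of $f$ over $\LL(\cC)$ have the same divisor, and they are constant multiples
of $f$. So a power of $f$ lies in $\LL(\cC)$, and its divisor consists of fixed points.
Therefore $f=cw$ with $c\in\LL$ and $w\in\F$, as required.

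\medskip
In the remaining cases $\theta\in\C$, so $\theta$ reduces into $\Z/p\Z$. Lemma \ref{pcurv} gives
\begin{equation}
 -E^p+\sum_{j=0}^{p-1}b_j^{\,p}E^j
 =\Bigl(\frac{f'^2}4\Bigr)^p+(\kappa-\kappa^p)\Bigl(\frac{f'^2}{f}\Bigr)^p.\label{key}
\end{equation}
The elements $1,E,\ldots,E^{p-1}$ are linearly independent over the $p$-th powers, because
$\partial_E$ annihilates $p$-th powers.

\step{Whittaker equation, $\theta\in\C$, $\kappa\notin\C$}
In the reduction write $\kappa=\sum_{j=0}^{p-1}\kappa_j^{\,p}E^j$, with $\kappa_j$ in the reduction
of $\LL$. Since $\partial_E\kappa\ne0$, some $\kappa_j$ with $j\ge1$ is non-zero. The coefficient of
$E^j$ in \eqref{key} gives $f'^2/f=b_j/\kappa_j$. Thus
\begin{equation*}
 \partial_E\,\partial_x\log(f'^2/f)=0
\end{equation*}
in every reduction, and hence in $\K$. Applying both parts of Lemma \ref{split}(i) gives
\begin{equation*}
 \sqrt f=c\,(w+d),\qquad c,d\in\LL,\quad w\in\F.
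\end{equation*}
If $d\in\C$, we use $(w+d)^2$ as the new $w$. Otherwise $w=-d$ lies below moving points.
By descent, the pull-back of $\cS$ to the $w$-line has an apparent singularity there.
Together with (H1), this forces $\theta\in\Z+\frac12$. By (H2) we may take $\theta=\frac12$.
The pull-back is then a Weber equation in $w$.

\step{Whittaker equation, $\theta,\kappa\in\C$}
Now $\kappa^p=\kappa$, and \eqref{key} gives $f'^2=4(b_0-E)$. So $\partial_E(f'^2)=-4$ in every
reduction, and hence in $\K$. That is,
\begin{equation}
 f'^2=4(V-E),\qquad V\in\F.\label{HJ}
\end{equation}
Any conjugate of $f$ over $\F(E)$ is therefore $\pm f+c$ with $c\in\LL$. By descent, $\cS$ is
equivalent to its image under $w\mapsto\pm w+c$. The only finite singular point is $0$, and it is
not apparent, so $c=0$. Hence $F=f^2$ lies in $\F(E)$, and
\begin{equation*}
 F'^2=16F(V-E).
\end{equation*}
Let $(E-\xi)^m$ be a factor of $F$ with $\xi\in\F\backslash\C$ and $m\neq0$. Comparing orders gives
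$m=2$ if $\xi\ne V$, and $m=3$ if $\xi=V$. If $m=2$, then $f$ is a local coordinate at a moving point
and vanishes there. This would make $0$ an apparent singularity of $\cS$, contrary to (H1).

If there is no such factor, then $f=cw$ and we are done. Otherwise $V$ is non-constant and
\begin{equation*}
 f=u^{3/2},\qquad u=c\,a\,(V-E),\qquad c\in\LL,\ a\in\F.
\end{equation*}
Equation \eqref{HJ} becomes $u'^2=16/(9ca)$. By Lemma \ref{split}(i), $u=c_1(w+d)$ with
$c_1,d\in\LL$ and $w\in\F$. The zero $u=0$ is moving, so $d\notin\C$.

It remains to identify $\cS$. Its pull-back to the variable $\sqrt u$ has an apparent singularity at
$0$. Hence $3\theta\in\Z$, and $\theta\notin\Z$ by (H1). Since $-f$ is a conjugate of $f$, the
equations with parameters $\kappa$ and $-\kappa$ are equivalent. As $2\theta\notin\Z$, (H2) gives
$2\kappa\in\Z$, and we may take $\kappa=0$. The pull-back of $\cS$ is then an equation with
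coefficients rational in $u$, and its exponent at $u=0$ is $3\theta/2$. By descent this is an
integer. So $\theta\in\pm\frac23+2\Z$, and we may take $\theta=\frac23$. This is the Airy equation
in $u$, and hence in $w$.

This completes the proofs of Proposition \ref{arg} and Theorem \ref{main}. \qed

Finally we show that none of the three families can be dropped.

\begin{prop}\label{indep}
Take a member of {\rm(N)}, {\rm(O)} or {\rm(D)} for which $\sigma$ has three distinct zeros $a$.
Suppose that the three residues of $\chi_a[R]$ are linearly independent over $\Q$ modulo $\C$.
Then it is not finite-gap, and it is not Darboux equivalent to any member of the other two families.
\end{prop}
The hypothesis holds for generic parameters in each family.

\medskip
\pf The associated Gauss equation is irreducible by (H1). Its exponents are non-constant, so its
group is neither finite nor dihedral. Thus $\cH-E$ is irreducible over $\K$, and $\cH$ is not
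finite-gap.

Let a Darboux equivalent member of the list have the coordinate $\tilde w$. Its equation is isomorphic
to $\cH-E$, so it is again of Gauss type. Compare the exponent forms modulo $\Q$ on a common curve
$\cC$. By the linear independence, the three singular fibres of $\tilde w$ coincide with those of $w$,
and the ratio of the ramification indices is constant on each fibre.

Place both triples at $0,1,\infty$. Counting degrees shows that the three ratios have a common value
$\nu$. Hence $\tilde w=cw^\nu$ and $\tilde w-1=\tilde c\,(w-1)^\nu$. Differentiation gives $\nu=1$,
and then $\tilde w=w$. By descent the two Gauss equations are equivalent over $\LL(w)$.
By (H2) they have the same $R$, and their shifts \eqref{eps} differ by integers with even sum.
The shifts are integers with even sum for (N), integers with odd sum for (O), and half odd at two
points for (D). So the two families are the same. \qed

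\section{Summary and Comments}

Among the potentials with $P(U,U')=0$, those solvable in closed form are the finite-gap potentials and
the Darboux-Crum transforms of the families (N), (O) and (D). Solvability at a single generic energy
already implies this. Nested or energy dependent arguments give nothing further.
The method of \cite{os}, Darboux-Crum transformation of a hypergeometric model, is therefore complete
outside the finite-gap case once the list of models is enlarged to these three families.
Proposition \ref{indep} shows that the enlargement is necessary.

The Darboux steps in Theorem \ref{main} use seeds with algebraic logarithmic derivative.
Eigenstates, virtual states and pseudo virtual states are of this kind. The theorem also allows
repeated seed energies, and seeds whose logarithmic derivative is defined only on a cover of the
$w$-line.

Three questions are not settled here. We have not determined which chains give real non-singular
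potentials for (O) and (D), that is, the analogue of the Krein-Adler conditions.
We have not admitted higher hypergeometric functions ${}_mF_n$ in the towers.
Finally, the theorem gives no information when closed form solutions are known only at energies that
are algebraic over the field of definition, as happens for quasi-exactly solvable potentials.

\begin{thebibliography}{99}

\bibitem{infhul}
L.\,Infeld and T.\,E.\,Hull, ``The factorization method,''
Rev. Mod. Phys. {\bf 23} (1951) 21-68.

\bibitem{crum}
M.\,M.\,Crum, ``Associated Sturm-Liouville systems,''
Quart. J. Math. Oxford Ser. (2) {\bf 6} (1955) 121-127.

\bibitem{os}
S.\,Odake and R.\,Sasaki, ``Krein-Adler transformations for shape-invariant potentials and pseudo
virtual states,'' J. Phys. {\bf A46} (2013) 245201.

\bibitem{nat}
G.\,A.\,Natanzon, ``General properties of potentials for which the Schr\"odinger equation can be
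solved by means of hypergeometric functions,'' Theor. Math. Phys. {\bf 38} (1979) 146-153.

\bibitem{mil}
R.\,Milson, ``Liouville transformation and exactly solvable Schr\"odinger equations,''
Int. J. Theor. Phys. {\bf 37} (1998) 1735-1752.

\bibitem{ggm}
M.\,\'A.\,Garc\'ia-Ferrero, D.\,G\'omez-Ullate and R.\,Milson, ``A Bochner type characterization
theorem for exceptional orthogonal polynomials,'' J. Math. Anal. Appl. {\bf 472} (2019) 584-626,
{\tt arXiv:1603.04358}.

\bibitem{amw}
P.\,B.\,Acosta-Hum\'anez, J.\,J.\,Morales-Ruiz and J.-A.\,Weil, ``Galoisian approach to integrability
of Schr\"odinger equation,'' Rep. Math. Phys. {\bf 67} (2011) 305-374.

\bibitem{brez}
Yu.\,V.\,Brezhnev, ``What does integrability of finite-gap or soliton potentials mean?''
Phil. Trans. R. Soc. {\bf A366} (2008) 923-945.

\bibitem{combot}
T.\,Combot, ``Integrability of the one dimensional Schr\"odinger equation,''
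J. Math. Phys. {\bf 59} (2018) 022105.

\bibitem{ish}
A.\,M.\,Ishkhanyan, ``Exact solution of the Schr\"odinger equation for the inverse square root
potential,'' EPL {\bf 112} (2015) 10006;
``The Lambert-W step-potential,'' Phys. Lett. {\bf A380} (2016) 640-644;
``The third exactly solvable hypergeometric quantum-mechanical potential,''
EPL {\bf 115} (2016) 20002.

\bibitem{gm}
A.\,Grigorev and E.\,Mukhin, ``Monodromy free Schr\"odinger operators and affine
$\mathfrak{sl}_2$ master functions,'' {\tt arXiv:2605.30164}.

\bibitem{katz}
N.\,M.\,Katz, ``Nilpotent connections and the monodromy theorem: applications of a result of
Turrittin,'' Publ. Math. IH\'ES {\bf 39} (1970) 175-232.

\bibitem{vdps}
M.\,van der Put and M.\,F.\,Singer, {\it Galois theory of linear differential equations},
Springer (2003).

\bibitem{erd}
A.\,Erd\'elyi et al., {\it Higher transcendental functions}, vols. 1 and 2, McGraw-Hill (1953).

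\bibitem{dk}
Yu.\,N.\,Demkov and M.\,Kunike, Vestn. Leningr. Univ. Fiz. Khim. {\bf 16} (1969) 39.

\bibitem{del}
P.\,Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Math. {\bf 163}, Springer (1970).

\end{thebibliography}
\end{document}
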